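# A short proof that embedding graphs into 2-complexes is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin de Verdière and Magnard proved that one can decide in time $2^{\mathrm{poly}(c)}n^2$ whether a graph with $n$ vertices and edges embeds in a two-dimensional simplicial complex with $c$ simplices. We give a much shorter proof, which also lowers the degree of the polynomial from $18+\varepsilon$ to $6$. After two deletion rules, the algorithm glues small abstract complexes in all possible ways and checks whether some result is homeomorphic to the target.

## 1. Introduction

A *2-complex* is a finite simplicial complex of dimension at most two. An *embedding* of a graph $G$ in a 2-complex $C$ is an injective continuous map $G\to C$. Throughout, $G$ has $n$ vertices and edges in total, and $C$ has at most $c$ simplices, where $c\ge1$.

**Known results.** Deciding embeddability is NP-hard already when $C$ is a surface [T89]. For a fixed surface it takes linear time [M99, KMR]. For general $C$, Colin de Verdière, Magnard and Mohar [CMM] gave an $f(c)\,n^{O(c)}$ algorithm.

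Colin de Verdière and Magnard [CM, Theorem 1.1] then achieved $2^{\mathrm{poly}(c)}n^2$, more precisely $2^{O(c^{18+\varepsilon})}n^2$. Using [M99] and [GKST], they also obtained $f(c)\,n$ for an unspecified $f$. Their theorem underlies algorithms for many crossing number problems [CH]. To our knowledge, theirs is its only proof so far. We give a new one.

**Theorem 1.** *Whether $G$ embeds in $C$ can be decided in time $2^{O(c^6)}n^2$.*

**What is new.** As in [CM], we first reduce the treewidth and then run a dynamic program. Most of the proof in [CM] concerns the second phase, where the states are graphs drawn in $C$. It needs a data structure and an enumeration procedure for such drawings. It also needs a rearrangement that makes an embedding sparse at all nodes of a decomposition at once, and a reduction to cellular embeddings in $c^{O(c)}$ other complexes. Three ideas replace all of this.

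1. Our states are abstract complexes up to homeomorphism. The dynamic program consults $C$ only at the root (Section 6).
2. After one deletion rule, *every* embedding can be cut along short seams, by Euler's formula. Nothing is rearranged (Sections 4 and 5).
3. Faces that are not discs, boundaries, and one-dimensional parts of $C$ are all handled by adding a few edges, which exist only in the analysis (Lemma 6).

Our first phase is also lighter. It avoids the polynomial grid theorem for general graphs, the Perković–Reed algorithm, and homotopy arguments.

**Borrowed ideas.** The two-phase scheme is the irrelevant vertex method [RS95], used for related problems in [G04, KMR, KP]. The search for a planar part of a grid follows the idea of [T97]. Cutting along a radial graph goes back to [ST]. From [CMM, CM] we take the idea of cutting $C$ at its vertices, the genus bound, and the treatment of books, isolated vertices and path components. Lemma 8 is a labelled version of a homeomorphism test in [CM]; see also [OWW]. We prove what we need of these, and assume no result of [CMM] or [CM].

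## 2. Preliminaries

We write $\operatorname{eg}$ for Euler genus. We use basic surface topology, including the classification of compact surfaces. By Euler's formula, a simple graph with $p$ vertices and Euler genus at most $g$ has at most $3(p+g)$ edges, and at most $2(p+g)$ if it is bipartite. We also use five standard results.

- **(T1)** Planarity can be tested in linear time [HT].
- **(T2)** If $G_1$ and $G_2$ share at most two vertices, then $\operatorname{eg}(G_1\cup G_2)\ge \operatorname{eg}(G_1)+\operatorname{eg}(G_2)$ [A86, M87].
- **(T3)** For an absolute constant $\kappa$, a graph of Euler genus at most $g$ with no $h\times h$ grid minor has treewidth at most $\kappa(g+1)h$ [DFHT].
- **(T4)** In time $2^{O(k)}n$ one can find a tree decomposition of width at most $2k+1$, or report that the treewidth exceeds $k$ [K21].
- **(T5)** Given a tree decomposition of width $w$, one can find a minor model of a given $p$-vertex graph, or report that none exists, in time $(wp)^{O(w)}2^{O(p^2)}n$ [ADFST].

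By subdividing edges, we assume that $G$ is simple.

If three triangles of $C$ share an edge, we accept. Indeed, draw $G$ in two of them so that at each crossing one strand runs along the common edge, and push that strand into the third triangle.

So assume that each edge of $C$ lies in at most two triangles. Call it *bare* if it lies in none, and a *boundary edge* if it lies in exactly one. The *rim* $M$ is the graph formed by all vertices, bare edges and boundary edges of $C$. Thus $C\setminus M$ is a surface, possibly disconnected or empty.

As usual, we take embeddings to be piecewise linear. We also push $G$ off the interiors of boundary edges, by shrinking each triangle away from them. Then:

> $(*)$ A connected subset of $G$ that avoids the vertices of $C$ lies inside a bare edge or in $C\setminus M$.

*Cutting* a complex at a non-isolated point means replacing the point by one copy for each component of its link. From now on, $g:=5c$.

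**Lemma 2.** *(a) Among any $c+1$ disjoint connected graphs in $C\setminus M$, one has a neighbourhood that embeds in the plane. (b) If $G$ embeds in $C$, then $\operatorname{eg}(G)\le g$.*

*Proof.* Cutting $C$ at all its vertices leaves points, segments and compact surfaces. A connected triangulated surface has Euler genus at most $2-\chi$, which is at most its number of edges. So these surfaces have total Euler genus at most $c$. The same bound holds for disjoint regular neighbourhoods inside them, which gives (a).

For (b), subdivide $G$ at the vertices of $C$ that it meets. The cuts turn it into a graph of Euler genus at most $c$. They are undone by at most $2c$ identifications of two vertices, each costing at most one handle. ∎

To *reject* is to report correctly that $G$ does not embed in $C$. A set $X\subseteq V(G)$ is *irrelevant* if $G$ embeds in $C$ whenever $G-X$ does.

## 3. Reducing the treewidth

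Put $r=4c+2$, $t=13(g+1)$ and $h=(2r+2)\lceil\sqrt t\,\rceil+1=O(c^{3/2})$.

**Lemma 3.** *Given a model of the $h\times h$ grid as a minor of $G$, we can in time $O(cn)$ reject or find a nonempty irrelevant set.*

*Proof.* Let $G_0$ be the component of $G$ containing the model. Enlarge the branch sets, keeping them connected, until they partition $V(G_0)$. Removing every $(2r+2)$-th row and column of the grid, starting with the first, leaves at least $t$ square blocks of side $2r+1$. Take $t$ of them, and let $X_i$ be the union of the branch sets of the $i$-th. Deleting any collection of the $X_i$ leaves $G_0$ connected.

*A planar block.* Obtain $P_i$ from $G_0$ by contracting $G_0-X_i$ to one vertex. We test each $P_i$ for planarity and reject if none is planar.

To justify this, suppose $\operatorname{eg}(G)\le g$. Call two indices adjacent if an edge joins the corresponding sets $X_i$. This defines a simple minor of $G$ with at most $3(t+g)\le 6t$ edges. By Turán's theorem it has an independent set $I$ of size $t/13=g+1$. Contracting $G_0-\bigcup_{i\in I}X_i$ gives the graphs $P_i$, $i\in I$, glued at one vertex. By (T2), one of them is planar.

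Let $P=P_i$ be planar. Its block consists of a central vertex and $r$ concentric cycles. Let $Q_0,\dots,Q_r$ be the corresponding unions of branch sets. Let $Q_{r+1}=V(G_0)\setminus X_i$, which is a single vertex in $P$. We will show that $Q_0$ is irrelevant.

*Separating cycles.* Let $1\le j\le r$. The unions $Q_{<j}$ and $Q_{>j}$ are connected. The set $Q_j$ splits into three pairwise adjacent connected sets, each adjacent to both unions. Contract these five sets in a drawing of $P$ on the sphere. The triangle coming from $Q_j$ separates the other two vertices, since otherwise a new vertex on its other side would give a plane $K_{3,3}$.

Hence some cycle of $G[Q_j]$ separates $Q_{<j}$ from $Q_{>j}$ in the drawing. In particular, edges only join equal or consecutive sets among $Q_0,\dots,Q_{r+1}$.

*Choosing a cycle.* Suppose $G-Q_0$ is embedded in $C$. The $2c+1$ graphs $G[Q_j\cup Q_{j+1}]$ with $j=1,3,\dots,r-1$ are disjoint and connected, and each contains a cycle. At least $c+1$ of them avoid the vertices of $C$, and so lie in $C\setminus M$ by $(*)$. By Lemma 2(a), one has a planar neighbourhood. Fix its index $j$.

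Choose a drawing of $P$ on the sphere, and a cycle $Z\subseteq G[Q_j]$ separating $Q_{<j}$ ("inside") from $Q_{>j}$ ("outside"), with as few edges outside $Z$ as possible. Let $O$ be the component of $G_0-V(Z)$ containing $Q_{>j}$.

Every edge outside $Z$ has an end in $O$. Otherwise there is another bridge of $Z$ outside, possibly a chord, and it lies in $G[Q_j]$. If it has one attachment, we can move it inside. If it has more, it contains a path cutting the outside into two discs, and we can replace $Z$ by the boundary of the disc containing $Q_{>j}$. Both contradict minimality.

So $G_0-O$, which contains $Q_0$, has a drawing in a disc bounded by $Z$.

*Redrawing.* Edges only join equal or consecutive sets, and $Q_{j+1}$ is connected. Therefore $O\cap(Q_j\cup Q_{j+1})$ is connected and contains all neighbours of $Z$ in $O$. Apply the Jordan curve theorem in the planar neighbourhood chosen above. It shows that, in $C$, the cycle $Z$ is two-sided and all edges from $Z$ to $O$ leave it on the same side.

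Erase from $C$ everything in $G_0-O$ except $Z$. A thin annulus along the other side of $Z$ is now empty. Punch a hole in a face of the disc drawing of $G_0-O$, and paste the result onto this annulus. This embeds $G$ in $C$. ∎

**Lemma 4.** *In time $2^{O(c^6)}n^2$ we can reject, or delete an irrelevant set and find a tree decomposition of the remaining graph of width $O(c^{5/2})$.*

*Proof.* Let $k=\kappa(g+1)h+1$. Start with $U=\emptyset$ and repeat the following round.

1. Apply (T4) to $G[U]$. Reject if it reports treewidth greater than $k$.
2. Search $G[U]$ for an $h\times h$ grid minor by (T5).
3. If there is one, apply Lemma 3 to $G$: reject, or delete the irrelevant set from $G$ and from $U$.
4. If there is none, add a new vertex of $G$ to $U$, or stop if $U=V(G)$.

Without the most recently added vertex, $G[U]$ has no $h\times h$ grid minor. So rejection in step 1 is correct by (T3) and Lemma 2(b). Each vertex is added at most once and deleted at most once, so there are $O(n)$ rounds. The grid has $O(c^3)$ vertices, so each round takes time $2^{O(c^6)}n$. ∎

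## 4. Deleting parallel parts

**Lemma 5.** *In time $O(n^2+c)$ we can reject, or pass to an equivalent instance in which neither $G$ nor $C$ has isolated vertices and the following holds:*

> **(R)** *For every $p\ge0$, removing any $p$ points from the space $G$ leaves $O(c(p+c))$ components.*

*We only delete vertices, apart from possibly adding one isolated edge to $G$.*

*Proof.* Isolated vertices of $C$ can only receive isolated vertices of $G$. Delete them, together with equally many isolated vertices of $G$ (all of them, if there are fewer). Now every nonempty open subset of $C$ contains an arc, and any number of paths fit in one arc. So if $G$ has components that are paths or single vertices, we replace all of them by a single edge.

For a set $N$ of at most two vertices, an *$N$-lobe* is a component $X$ of $G-N$ whose set of neighbours is exactly $N$. Call it *planar* if $G[X\cup N]$ is planar after making $N$ a clique. Put $\ell=g+c+3$.

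*The rule.* Suppose there are more than $\ell$ $N$-lobes. If more than $g+2$ are nonplanar, we reject. This is correct by (T2) and Lemma 2(b), since making $N$ a clique raises the Euler genus by at most two. Otherwise at least $c+2$ lobes are planar, and we delete one of them, say $X$.

To see that $X$ is irrelevant, embed $G-X$ in $C$. View each other $N$-lobe as a point set, including its edges to $N$ but not $N$ itself. Each vertex of $C$ lies in at most one lobe. Also, each bare edge has at most one lobe inside it:

- If $N=\emptyset$, such a lobe is a path component, and there is at most one.
- If $u\in N$, then $u$ has degree at least three, so it must be an end of the bare edge. Only one edge of $G$ can leave $u$ along it.

By $(*)$, one of the at least $c+1$ remaining planar lobes, say $Y$, lies in $C\setminus M$. Take an arc whose interior lies in $Y$ and whose ends include $N$. Erase $Y$ and thicken the arc to a disc that meets the rest of the drawing only in $N$, on its boundary. Since $X$ and $Y$ are planar lobes, they can be drawn side by side in this disc.

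*Applying the rule.* Treat each vertex $u$ in turn. The blocks of $G-u$ give, in linear time, the number of components of $G-\{u,v\}$ for all $v$. While one of these numbers exceeds $4\ell$, apply the rule to a suitable $N\subseteq\{u,v\}$ and recompute.

A deletion leaves at least three $N$-lobes. Hence it creates no path component or isolated vertex. Nor does it increase the number of components left by removing any two vertices, since a path through $X$ can be rerouted through a lobe that avoids both. So one pass suffices, and it takes time $O(n^2)$. Afterwards, $G-N$ has at most $4\ell+2=O(c)$ components whenever $|N|\le2$.

*Property (R).* Removing an interior point of an edge adds at most one component, so consider removing a set $B$ of $p$ vertices. Suppose $x$ components of $G-B$ have at least three neighbours in $B$. Contracting them gives a simple bipartite minor, so $3x\le2(x+p+g)$, that is, $x\le2(p+g)$.

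Every other component of the space $G\setminus B$ is a lobe or an edge with both ends in $B$. The pairs in $B$ joined by an edge or a lobe form a simple minor of $G$, so there are at most $3(p+g)$ such pairs. Each such pair, each vertex of $B$, and the empty set accounts for $O(c)$ components. ∎

## 5. Cutting an embedding into small pieces

From now on, $G$ and $C$ are as in Lemma 5. Put $E=E(G)$. If $E=\emptyset$ we accept, so assume $E\neq\emptyset$.

A *cell complex* is a multigraph with discs attached along closed walks of positive length, such that the walks traverse each edge at most twice in total. Its *size* is its number of vertices and edges.

**Lemma 6.** *Let $H\subseteq C$ be a graph such that $H$ and $H\cap M$ each have at most $q$ components. By subdividing $H$ at $O(q+c)$ points of $M$ and adding $O(q+c)$ vertices and edges, we can make it the 1-skeleton of a cell complex structure on $C$. This skeleton contains $M$, and all vertices of $C$ are among its vertices.*

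*Proof.* The set $M\setminus(H\cup V(C))$ consists of at most $q+c$ open intervals. Make their ends and all vertices of $C$ into vertices, and add the intervals as edges. The graph now has at most $q+c$ components. It contains $M$, so its faces are surfaces.

While some face is not a disc, add an edge along a nonseparating arc of that face, with ends at existing vertices. The new edge either joins two components or creates a cycle. In the second case, some closed curve inside the face crosses this cycle exactly once and misses all earlier cycles. So the cycle is independent of them in the mod 2 first homology of $C$, which has dimension at most $c$. Thus at most $q+2c$ such edges are added.

No disc is attached to a single point, because all vertices of $C$ lie on the graph. ∎

For $F\subseteq E$, let $G_F$ be the subgraph formed by the edges in $F$. Let $\partial F$ be the set of vertices incident with both $F$ and $E\setminus F$.

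A *piece for $F$* is a pair $(K,L)$, where $K$ is a cell complex and $L$, the *seam*, is a subgraph of $K$. We require that each edge of $L$ is traversed exactly once by the attaching walks, and that the elements of $\partial F$ label distinct vertices of $L$.

**Lemma 7.** *Suppose $G$ is embedded in $C$. There are closed sets $R_e$, $e\in E$, that cover $C$, with the following properties. For $F\subseteq E$, put $R_F=\bigcup_{e\in F}R_e$ and $L_F=R_F\cap R_{E\setminus F}$.*

- *(a) $R_F\cap G=G_F$, and hence $L_F\cap G=\partial F$.*
- *(b) All the $L_F$ are subgraphs of one graph drawn in $C$.*
- *(c) $R_F$ has a cell structure that makes $(R_F,L_F)$ a piece for $F$ of size $O(c(|\partial F|+c))$. If $F=\{e\}$, then $e$ is a path in its 1-skeleton.*

*Proof.* By (R), $G$ has $O(c^2)$ components. Each component of $G\cap M$ contains a vertex of $C$ or is a component of $G$. So Lemma 6 extends a subdivision of $G$ to the 1-skeleton $H$ of a cell structure on $C$, using $O(c^2)$ *new* vertices and edges. Subdivide each new edge once, so that each new edge has at most one end on $G$.

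In each disc, place a *centre* and join it by a *spoke* to every corner of the disc. This cuts the disc into triangular *sectors*, each based on an edge of $H$. The *tile* of an edge $a$ of $H$ is the union of $a$ and the at most two closed sectors based on it. Give the tile an *owner* in $E$:

- If $a$ is part of an edge $e$ of $G$, the owner is $e$.
- If $a$ is new and has an end on $G$, the owner is any edge of $G$ containing that end.
- Otherwise the owner is arbitrary.

Let $R_e$ be the union of the tiles owned by $e$. The tiles cover $C$, and each meets $G$ only within its owner. This gives (a). Distinct tiles meet only in vertices of $H$, centres and spokes. This gives (b).

*The seam is small.* Fix $F$ and put $\sigma=c(|\partial F|+c)$. Suppose $L_F$ has $m$ spokes and $b$ vertices of $H$. By (a), each of these vertices is in $\partial F$ or is new, so $b=O(\sigma)$.

A spoke lies in $L_F$ exactly when one of its two sectors has its owner in $F$ and the other does not. So every centre in $L_F$ lies on at least two spokes of $L_F$, and there are at most $m/2$ such centres. The graph $\Gamma=M\cup L_F$ therefore satisfies
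$$\chi(\Gamma)\le\chi(M)+b-m/2 .$$

Let $\varphi$ be the number of faces of $\Gamma$. Each face is a connected noncompact surface, so its Euler characteristic is at most $1$. Hence $\chi(C)\le\chi(\Gamma)+\varphi$. Since $\chi(M)-\chi(C)\le c$, we obtain
$$m\le 2(b+\varphi+c).$$

Every face of $\Gamma$ contains the interior of a sector, and only $O(c^2)$ sectors are based on new edges. If the sector is based on a part of $G$, the face contains the interior of that base. By $(*)$ and (a), it then contains a whole component of $G\setminus(\partial F\cup V(C))$. So (R) gives $\varphi=O(\sigma)$, and $L_F$ has size $O(\sigma)$.

*The piece is small.* Apply Lemma 6 again, now to $L_F$, or to $L_F\cup e$ if $F=\{e\}$. The graph $L_F$ meets $M$ only in vertices of $L_F$, and $e\cap M$ has at most $c$ components. So we get a cell structure on $C$ of size $O(\sigma)$ in which $L_F$ is a subgraph, with no spoke subdivided.

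The set $R_F$ is closed, and $R_F\setminus L_F$ is both open and closed in $C\setminus L_F$. So $R_F$ is a subcomplex. It lies on exactly one side of each spoke of $L_F$. This proves (c). ∎

## 6. The dynamic program

Two pieces $(K,L)$ and $(K',L')$ for $F$ are *equivalent* if some homeomorphism $K\to K'$ maps $L$ onto $L'$, maps $V(L)$ onto $V(L')$, and preserves the labels.

**Lemma 8.** *Equivalence of two pieces of size at most $s$ can be tested in time $2^{O(s\log s)}$.*

*Proof.* Call a point of $K$ *special* if it is a vertex of $L$, or if it has no open neighbourhood homeomorphic to a line, a closed half-plane or a plane. Special points are vertices of $K$, and are found by inspecting links.

Cutting $K$ at its special points leaves points, segments, circles and compact surfaces. Call the copies of special points *marks*. Each edge of $L$ becomes a boundary arc between consecutive marks.

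Number the special points, recording which numbers belong to $V(L)$ and which labels they carry. Marks inherit these numbers. Orient the boundary circles, coherently within each orientable surface. Describe each component by:

- its homeomorphism type, which for a surface is given by orientability, Euler characteristic and number of boundary circles;
- the multiset of its marks that are not on boundary circles;
- for each boundary circle, the cyclic sequence of its marks, indicating which of the arcs between them lie in $L$.

Equivalent pieces have the same description for suitable numberings and orientations.

Conversely, suppose the descriptions agree. By the classification of surfaces, any homeomorphism between the boundaries of two homeomorphic connected surfaces extends to the surfaces, provided that in the orientable case it respects coherent orientations. The extension can also be made to match prescribed interior points. So there are homeomorphisms between corresponding components that match the marks and the arcs of $L$. Undoing the cuts gives an equivalence.

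It therefore suffices to try all $2^{O(s\log s)}$ numberings and orientations. ∎

A piece $(K,L)$ for $F$ is *valid* if $G_F$ embeds in $K$ so that each vertex of $\partial F$ goes to the vertex with its label and the rest of $G_F$ avoids $L$. Validity is preserved by equivalence.

Let $F$ be the disjoint union of $F_1$ and $F_2$, and let $(K_i,L_i)$ be a piece for $F_i$. A *gluing* of these pieces is any piece $(K,L)$ for $F$ obtained as follows.

1. Form $K$ from disjoint copies of $K_1$ and $K_2$ by identifying a subgraph of $L_1$ with a subgraph of $L_2$ along an isomorphism. Two labelled vertices must be identified exactly when their labels are equal.
2. Let $L$ be a subgraph of $L_1\cup L_2$ whose set of labels is exactly $\partial F$. Forget the other labels.

*A gluing of valid pieces is valid.* Indeed, $K_1$ and $K_2$ meet only within both seams. So the drawings of $G_{F_1}$ and $G_{F_2}$ meet exactly in $\partial F_1\cap\partial F_2$, their set of common vertices. Their union is thus an embedding of $G_F$. It meets $L_1\cup L_2$ exactly in $\partial F_1\cup\partial F_2$, and hence meets $L$ exactly in $\partial F$.

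**Proof of Theorem 1.** Apply Lemmas 4 and 5. Convert the tree decomposition into a rooted branch decomposition in the standard way [RS91]. This is a rooted binary tree whose leaves are the edges of $G$, such that the set $F$ of leaves below any node has $|\partial F|=O(c^{5/2})$. We identify each node with its set $F$. Let $s=O(c^{7/2})$ be a common bound for the sizes in Lemma 7(c) at all nodes.

Working upwards, compute for each node $F$ a table $T_F$ of pieces for $F$ of size at most $s$, listed up to isomorphism.

- **Leaf $F=\{e\}$.** Include every such piece whose validity is witnessed by a path in its 1-skeleton.
- **Node $F$ with children $F_1,F_2$.** Include every such piece that is equivalent to a gluing of a member of $T_{F_1}$ and a member of $T_{F_2}$.

Accept if and only if $T_E$ contains a piece equivalent to $(C,\emptyset)$.

*Soundness.* By induction, all pieces in the tables are valid. So if we accept, $G$ embeds in a space homeomorphic to $C$.

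*Completeness.* Suppose $G$ embeds in $C$, and take the pieces $(R_F,L_F)$ of Lemma 7. We show by induction that $(R_F,L_F)\in T_F$. At a leaf, this follows from (a) and (c). At a node $F$ with children $F_1,F_2$, the definitions give
$$R_F=R_{F_1}\cup R_{F_2},\qquad R_{F_1}\cap R_{F_2}=L_{F_1}\cap L_{F_2},\qquad L_F\subseteq L_{F_1}\cup L_{F_2}.$$
By (b), the intersection is a common subgraph of the two seams, and $L_F$ is a subgraph of their union. By (a), the conditions on labels hold. So $(R_F,L_F)$ is equivalent to a gluing of the children's pieces. It has size at most $s$, so it lies in $T_F$. At the root, $R_E=C$ and $L_E=\emptyset$, so we accept.

*Running time.* At each node there are $2^{O(s\log s)}$ pieces of size at most $s$, which we enumerate by listing their edges, attaching walks, seams and labels. Two pieces have $2^{O(s\log s)}$ gluings, each of size at most $2s$. By Lemma 8, all tables are computed in time $2^{O(s\log s)}n=2^{O(c^{7/2}\log c)}n$. Adding the times of Lemmas 4 and 5 gives $2^{O(c^6)}n^2$. ∎

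## References

[A86] D. Archdeacon. The nonorientable genus is additive. *J. Graph Theory* 10 (1986).

[ADFST] I. Adler, F. Dorn, F. V. Fomin, I. Sau, D. M. Thilikos. Faster parameterized algorithms for minor containment. *Theoret. Comput. Sci.* 412 (2011). Theorem 1 and Section 5.

[CH] É. Colin de Verdière, P. Hliněný. A unified FPT framework for crossing number problems. ESA 2025; arXiv:2410.00206.

[CM] É. Colin de Verdière, T. Magnard. An FPT algorithm for the embeddability of graphs into two-dimensional simplicial complexes. ESA 2021; full version arXiv:2107.06236, accepted in *SIAM J. Comput.*

[CMM] É. Colin de Verdière, T. Magnard, B. Mohar. Embedding graphs into two-dimensional simplicial complexes. SoCG 2018; arXiv:1803.07032.

[DFHT] E. D. Demaine, F. V. Fomin, M. Hajiaghayi, D. M. Thilikos. Subexponential parameterized algorithms on bounded-genus graphs and $H$-minor-free graphs. *J. ACM* 52 (2005).

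[G04] M. Grohe. Computing crossing numbers in quadratic time. *J. Comput. System Sci.* 68 (2004).

[GKST] P. A. Golovach, S. G. Kolliopoulos, G. Stamoulis, D. M. Thilikos. Finding irrelevant vertices in linear time on bounded-genus graphs. SODA 2025; arXiv:1907.05940.

[HT] J. Hopcroft, R. Tarjan. Efficient planarity testing. *J. ACM* 21 (1974).

[K21] T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021; arXiv:2104.07463.

[KMR] K. Kawarabayashi, B. Mohar, B. Reed. A simpler linear time algorithm for embedding graphs into an arbitrary surface and the genus of graphs of bounded tree-width. FOCS 2008.

[KP] T. Kociumaka, M. Pilipczuk. Deleting vertices to graphs of bounded genus. *Algorithmica* 81 (2019).

[M87] G. L. Miller. An additivity theorem for the genus of a graph. *J. Combin. Theory Ser. B* 43 (1987).

[M99] B. Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. *SIAM J. Discrete Math.* 12 (1999).

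[OWW] C. Ó Dúnlaing, C. Watt, D. Wilkins. Homeomorphism of 2-complexes is equivalent to graph isomorphism. *Internat. J. Comput. Geom. Appl.* 10 (2000).

[RS91] N. Robertson, P. D. Seymour. Graph minors. X. Obstructions to tree-decomposition. *J. Combin. Theory Ser. B* 52 (1991).

[RS95] N. Robertson, P. D. Seymour. Graph minors. XIII. The disjoint paths problem. *J. Combin. Theory Ser. B* 63 (1995).

[ST] P. D. Seymour, R. Thomas. Call routing and the ratcatcher. *Combinatorica* 14 (1994).

[T89] C. Thomassen. The graph genus problem is NP-complete. *J. Algorithms* 10 (1989).

[T97] C. Thomassen. A simpler proof of the excluded minor theorem for higher surfaces. *J. Combin. Theory Ser. B* 70 (1997).
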